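\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 9.5in}]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}


\begin{document}

\title{Wiener's problem for positive definite functions with large gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the local-to-global inequality
\[
\|f\|_{L_q(\T)}\lesssim \|f\|_{L_p(\T\setminus E)}
\]
for trigonometric polynomials with nonnegative coefficients. Bonami and
R\'ev\'esz disproved it for certain $q<p$ and asked whether it still fails when
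the spectrum of $f$ has arbitrarily large gaps. We show that it does.

For $p<2$ the inequality fails for every $q>0$ and every symmetric set $E$ of
positive measure, even for idempotents with large gaps. For $p\ge 2$ and open
$E$, we prove that gaps do not change the range of admissible exponents, which
is the range of the Hardy--Littlewood majorant inequality from $L_p$ to $L_q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$ and $e(t)=e^{2\pi i t}$. A trigonometric polynomial
\[
f(x)=\sum_{k}\widehat f(k)e(kx)
\]
is called \emph{positive definite} if $\widehat f(k)\ge0$ for all $k$, and an
\emph{idempotent} if $\widehat f(k)\in\{0,1\}$ for all $k$. It has \emph{gaps at
least $N$} if any two distinct points of its spectrum differ by at least $N$.
A set $E\subset\T$ is \emph{symmetric} if $E=-E$.

There are two classical conditions under which the $L_2$ norm on a short arc
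controls the $L_2$ norm on the circle. By a theorem of Wiener,
\begin{equation}\label{EQwiener}
\|f\|_{L_2(\T)}\le C(\delta)\|f\|_{L_2(-\delta,\delta)}
\end{equation}
for positive definite $f$. By results of Wiener and Ingham \cite{In}, the same
estimate holds for arbitrary coefficients if the gaps are large in terms of
$\delta$; see \cite[Ch.~V, \S9]{Zy}. The first statement extends to even integer
exponents. Wainger \cite{Wa} and Shapiro \cite{Sh} showed that it extends to no
other finite exponent. The second one fails for $p>2$, as was shown by Erd\H os
and R\'enyi \cite{ER}.

Bonami and R\'ev\'esz studied what happens when both conditions are imposed. For
$p\notin2\N$ they constructed positive definite polynomials with arbitrarily
large gaps whose $L_p$ norm is concentrated on a prescribed symmetric set
\cite{BR2}. Concentration problems of this kind were considered earlier, e.g.,
in \cite{AAJRS}.

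In \cite[Section~3]{BR1} they obtained a stronger kind of counterexample, with a
loss in the exponent. Let $E$ be a nonempty symmetric open set and
$\varepsilon>0$. Then there is a positive definite polynomial $f\not\equiv0$
such that
\begin{equation}\label{EQBR}
\|f\|_{L_p(\T\setminus E)}\le\varepsilon\|f\|_{L_q(\T)},
\end{equation}
provided that either $0<q\le p<2$, or $p>2$ is not an even integer and
$q(p)<q\le p$ for a certain $q(p)<p$. These examples are localized by
multiplying by a bump function, which creates clusters of neighbouring
frequencies. Two questions are raised in \cite{BR1}:
\begin{enumerate}
\item[(A)] Can \eqref{EQBR} be achieved by polynomials with arbitrarily large
gaps?
\item[(B)] Can one take $q(p)=2k$ when $2k<p<2k+2$?
\end{enumerate}

The purpose of this paper is to answer (A) in the affirmative, for all exponents
for which \eqref{EQBR} is possible without gaps. We do not settle (B). What we
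show about it is that its answer is the same with and without gaps.

For $p<2$ we describe how the mass of an idempotent with large gaps can be
spread over the circle. Let $\gamma$ be a standard complex Gaussian random
variable, so that $\E|\gamma|^2=1$. In Theorem~\ref{THMprofile} we prove that
for \emph{every} even measurable function $\sigma:\T\to[0,1]$ there are
idempotents $f_n$, with gaps tending to infinity, such that $f_n/\|f_n\|_2$ is
asymptotically distributed like $\sigma(x)\gamma$ near the point $x$. In
particular,
\begin{equation}\label{EQintroprofile}
\frac{1}{\|f_n\|_2^p}\int_A|f_n|^p\,dx\longrightarrow
\Gamma\Big(1+\frac p2\Big)\int_A\sigma^p\,dx,\qquad 0<p<2,
\end{equation}
for all measurable sets $A$. This should be compared with the case $p=2$, where
the gap condition forces the left-hand side to tend to $|A|$ for every arc $A$.
The choice $\sigma=\chi_E$ gives \eqref{EQBR} for all $q>0$, with idempotents in
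place of positive definite polynomials and measurable sets in place of open
ones; see Corollary~\ref{CORsmallp}.

For $p\ge2$ the answer is expressed through majorants. We write $g\prec G$ if
$|\widehat g(k)|\le\widehat G(k)$ for all $k$, and we put
\begin{equation}\label{EQqstar}
q^*(p)=\sup\big\{q:\ \|g\|_q\le\|G\|_p\ \text{for all trigonometric polynomials }
g\prec G\big\}.
\end{equation}
The supremum is attained, by continuity in $q$. If $2k\le p<2k+2$, then
Parseval's identity applied to $g^k\prec G^k$ gives $q^*(p)\ge 2k$. Taking $g=G$
gives $q^*(p)\le p$. By Mockenhaupt and Schlag \cite{MS}, $q^*(p)<p$ unless $p$
is an even integer.

Theorem~\ref{THMlargep} shows that $q^*(p)$ is the exact threshold in Wiener's
problem. For $q\le q^*(p)$, the local $L_p$ norm of any positive definite
polynomial controls its global $L_q$ norm. For $q^*(p)<q\le p$, inequality
\eqref{EQBR} holds with arbitrarily large gaps.

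Several ingredients of the proofs are borrowed. Polynomials of several
variables, restricted to a rapidly winding line, are the main tool of
\cite{BR2}. The combination of three triangle functions in Section~\ref{SEClarge}
and the amplification by products are taken from \cite{BR1}, where Shapiro's
method \cite{Sh} is developed. Random gap series were used in \cite{ER}, and the
central limit theorem for random trigonometric polynomials goes back to Salem and
Zygmund \cite{SZ}.

To these we add two steps. First, each cluster of frequencies is replaced by a
single frequency, drawn at random with the Fourier coefficients of the bump as
probabilities. For $p\ge2$ the resulting error is harmless. For $p<2$ the error
is the main term, and its variance can be prescribed by taking long products.
Second, these products lose a large factor between $L_p$ and $L_q$, and we
recover it by adding independent copies.

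The paper is organized as follows. Section~\ref{SECaux} contains a transference
lemma and an approximation lemma. The cases $p<2$ and $p\ge2$ are treated in
Sections~\ref{SECsmall} and~\ref{SEClarge}. In Section~\ref{SECseries} we pass
from polynomials to power series with gaps tending to infinity.

Throughout, $\|\cdot\|_p$ is the $L_p$ (quasi-)norm over the whole torus on which
the function is defined, taken with respect to normalized Haar measure. We write
$|E|$ for the measure of $E$ and $\chi_E$ for its indicator. The symbol $\E$
denotes expectation.

\section{Auxiliary results}\label{SECaux}

\subsection{Polynomials of several variables}

By a \emph{model} we mean a polynomial on $\T\times\T^m$ of the form
\begin{equation}\label{EQmodel}
F(x,y)=\sum_{n\in\Lambda}c_n\,e(\varphi_nx+n\cdot y),
\end{equation}
where $\Lambda\subset\Z^m$ is finite, $c_n>0$ and $\varphi_n\in\Z$. The point of
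the definition is that each frequency in $y$ carries exactly one frequency
in $x$.

\begin{lemma}\label{LEMtransfer}
Let $F$ be a model and put
\[
f_L(x)=F(x,Lx,L^2x,\dots,L^mx),\qquad L\in\N.
\]
\begin{enumerate}
\item For every $N$ and all sufficiently large $L$, the polynomial $f_L$ has gaps
at least $N$, and its nonzero coefficients are the numbers $c_n$, $n\in\Lambda$.
\item For every measurable $A\subset\T$ and every continuous function $\Psi$ on
$\T\times\C$,
\[
\lim_{L\to\infty}\int_A\Psi(x,f_L(x))\,dx=\int_A\int_{\T^m}\Psi(x,F(x,y))\,dy\,dx.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $n\in\Z^m\setminus\{0\}$ and $k\in\Z$ are fixed, then
\begin{equation}\label{EQescape}
|k+n_1L+\dots+n_mL^m|\to\infty\qquad\text{as }L\to\infty.
\end{equation}
Applied to differences of frequencies of $F$, this gives (1).

For (2), it suffices to show that
\[
\int_AH(x,Lx,\dots,L^mx)\,dx\to\int_A\int_{\T^m}H(x,y)\,dy\,dx
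\]
for every continuous $H$ on $\T\times\T^m$. By uniform approximation we may take
$H(x,y)=e(kx+n\cdot y)$. For $n=0$ the two sides are equal. For $n\neq0$ the claim
follows from \eqref{EQescape} and the Riemann--Lebesgue lemma.
\end{proof}

\subsection{Powers of characteristic functions}

Let $\mathcal P$ be the set of positive definite trigonometric polynomials $\beta$
with $\beta(0)=1$. Equivalently, $\beta(x)=\E\,e(\varphi x)$ for a random integer
$\varphi$ taking finitely many values. In particular, $|\beta|\le1$. Put
\[
\mathcal S=\big\{(1-|\beta|^2)^{s/2}:\ \beta\in\mathcal P,\ s\in\N\big\}.
\]

\begin{lemma}\label{LEMprofiles}
Every even measurable function $\sigma:\T\to[0,1]$ lies in the closure of
$\mathcal S$ with respect to convergence in measure.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is bounded below by a positive constant, since
$\max\{\sigma,1/n\}\to\sigma$. Then $(-2\log\sigma)^{1/2}$ is bounded, real and
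even, and its Fej\'er means converge to it in $L_2$. Hence it is enough to treat
\[
\sigma=\exp(-u^2/2),
\]
where $u$ is a real even trigonometric polynomial. The coefficients of $u$ are
real. Choose $D\ge1$ and $K>0$ so that $u$ has degree at most $D$ and
$|\widehat u(k)|\le K$ for all $k$.

Consider the Fej\'er kernel
\[
\mathcal F_J(x)=\sum_{|k|<J}\Big(1-\frac{|k|}{J}\Big)e(kx).
\]
For $J\ge2D$ its coefficients are at least $1/2$ on $[-D,D]$. Thus the polynomial
$w_J=u+2K\mathcal F_J$ is positive definite. Moreover,
\[
C_J:=w_J(0)=u(0)+2KJ\to\infty,\qquad w_J(x)\to u(x)\quad\text{for }x\ne0.
\]
For large $J$, set $\beta_J=w_J/C_J\in\mathcal P$ and $s_J=\lfloor C_J^2\rfloor$.
Then, for $x\neq0$,
\[
\big(1-|\beta_J(x)|^2\big)^{s_J/2}
=\Big(1-\frac{w_J(x)^2}{C_J^2}\Big)^{s_J/2}\longrightarrow\exp\big(-u(x)^2/2\big).
\qedhere
\]
\end{proof}

\section{The case $p<2$}\label{SECsmall}

\subsection{Main result}

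\begin{theorem}\label{THMprofile}
Let $\sigma:\T\to[0,\infty)$ be measurable. The following are equivalent.
\begin{enumerate}
\item $\sigma(x)=\sigma(-x)$ and $\sigma(x)\le1$ for almost every $x$.
\item There are nonzero idempotents $f_n$, with gaps at least $n$, such that
\begin{equation}\label{EQprofile}
\lim_{n\to\infty}\int_A\Phi\Big(\frac{f_n(x)}{\|f_n\|_2}\Big)\,dx
=\int_A\E\,\Phi\big(\sigma(x)\gamma\big)\,dx
\end{equation}
for every measurable $A\subset\T$ and every continuous $\Phi:\C\to[0,\infty)$
with $\Phi(z)=o(|z|^2)$ as $|z|\to\infty$.
\end{enumerate}
\end{theorem}

Taking $\Phi(z)=|z|^p$ in \eqref{EQprofile} gives \eqref{EQintroprofile}.

\begin{corollary}\label{CORsmallp}
Let $0<q\le p<2$, and let $E\subset\T$ be a symmetric measurable set with
$|E|>0$. For every $\varepsilon>0$ and $N\in\N$ there is an idempotent
$f\not\equiv0$, with gaps at least $N$, such that
\[
\|f\|_{L_p(\T\setminus E)}\le\varepsilon\|f\|_{L_q(E)}.
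\]
\end{corollary}

\begin{proof}
Apply \eqref{EQintroprofile} with $\sigma=\chi_E$. It gives
\[
\frac{\|f_n\|_{L_p(\T\setminus E)}}{\|f_n\|_2}\to0,\qquad
\frac{\|f_n\|_{L_q(E)}}{\|f_n\|_2}\to\Big(\Gamma\Big(1+\frac q2\Big)|E|\Big)^{1/q}>0.
\qedhere
\]
\end{proof}

\begin{remark}
The growth condition on $\Phi$ is sharp. Indeed, let $h_n=f_n/\|f_n\|_2$, where
$f_n$ has gaps at least $n$. The Fourier coefficients of $|h_n|^2$ vanish for
$0<|k|<n$, and so $|h_n|^2\,dx$ converges weakly to $dx$. Therefore
\begin{equation}\label{EQequi}
\int_A|h_n|^2\,dx\to|A|\qquad\text{for every arc }A.
\end{equation}
Thus \eqref{EQprofile} fails for $\Phi(z)=|z|^2$ unless $\sigma=1$ almost
everywhere. The missing part of the $L_2$ mass is carried by tall peaks on sets
of vanishing measure.
\end{remark}

\subsection{A random model}

For a measurable function $F$ on $\T\times\T^m$, let $\nu_F$ be the distribution
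of the pair $(x,F(x,y))$. It is a probability measure on $\T\times\C$. We use the
same notation when $F$ depends only on $x$.

For $N\in\N$, let $\mathcal K_N$ be the weak closure of the set of measures
$\nu_{f/\|f\|_2}$, where $f$ runs over the nonzero idempotents with gaps at least
$N$. Put
\[
\mathcal K=\bigcap_{N\in\N}\mathcal K_N.
\]
This set is weakly closed. By Lemma~\ref{LEMtransfer},
\begin{equation}\label{EQmodelinK}
\nu_F\in\mathcal K\quad\text{for every model \eqref{EQmodel} with }
c_n=(\#\Lambda)^{-1/2}\text{ for all }n\in\Lambda.
\end{equation}

Let $\gamma_{il}$ be independent copies of $\gamma$, and define
\[
Z_{r,s}=\frac1{\sqrt r}\sum_{i=1}^r\prod_{l=1}^s\gamma_{il},\qquad r,s\in\N.
\]

\begin{proposition}\label{PROPrandom}
Let $\beta\in\mathcal P$, $r,s\in\N$, and $\sigma=(1-|\beta|^2)^{s/2}$. Let $x$ be
uniformly distributed on $\T$ and independent of $Z_{r,s}$. Then the
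distribution of $(x,\sigma(x)Z_{r,s})$ belongs to $\mathcal K$.
\end{proposition}

\begin{proof}
Let $\varphi_1,\varphi_2,\dots$ be independent random integers with
$\E\,e(\varphi_nx)=\beta(x)$, and put
\[
X_M(x,y)=\frac1{\sqrt M}\sum_{n=1}^Me(\varphi_nx+ny),\qquad x,y\in\T.
\]
Fix $x,x',y,y'\in\T$ such that $2y$, $2y'$, $y+y'$ and $y-y'$ are all nonzero. We
claim that
\begin{equation}\label{EQclt}
\big(X_M(x,y),X_M(x',y')\big)\longrightarrow
\Big(\sqrt{1-|\beta(x)|^2}\,\gamma,\ \sqrt{1-|\beta(x')|^2}\,\gamma'\Big)
\end{equation}
in distribution as $M\to\infty$, where $\gamma'$ is an independent copy of
$\gamma$.

To see this, note first that $y\ne0$, and so
\[
\E X_M(x,y)=\frac{\beta(x)}{\sqrt M}\sum_{n=1}^Me(ny)\to0.
\]
The same holds at $(x',y')$. Let $Y$ and $Y'$ be the two centred variables. Then
\[
\E|Y|^2=1-|\beta(x)|^2,\qquad \E|Y'|^2=1-|\beta(x')|^2.
\]
Each of the quantities $\E Y^2$, $\E Y'^2$, $\E YY'$ and $\E Y\overline{Y'}$ is
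equal to a constant, independent of $M$, times
\[
\frac1M\sum_{n=1}^Me(nt),
\]
with $t=2y$, $2y'$, $y+y'$ and $y-y'$, respectively. Hence all four tend to zero.
The pair $(Y,Y')$ is a sum of independent centred vectors whose entries are
bounded by $2/\sqrt M$. So \eqref{EQclt} follows from the Lindeberg central limit
theorem.

Now take independent copies $X_M^{il}$ of $X_M$, where $1\le i\le r$ and
$1\le l\le s$. For $y=(y_{il})\in\T^{rs}$ define
\[
F_M(x,y)=\frac1{\sqrt r}\sum_{i=1}^r\prod_{l=1}^sX_M^{il}(x,y_{il}).
\]
Expanding, we obtain $rM^s$ exponentials, each with coefficient $(rM^s)^{-1/2}$.
Their frequencies in $y$ are pairwise distinct. Indeed, those coming from the
$i$th product have all $s$ entries of the $i$th group positive and all other
entries zero. Thus, by \eqref{EQmodelinK}, $\nu_{F_M}\in\mathcal K$ for every
outcome.

By \eqref{EQclt} and independence, for almost every $(x,y,x',y')$ we have
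\[
\big(F_M(x,y),F_M(x',y')\big)\longrightarrow
\big(\sigma(x)Z_{r,s},\ \sigma(x')Z'_{r,s}\big)
\]
in distribution, where $Z'_{r,s}$ is an independent copy of $Z_{r,s}$. Let $\Psi$
be a bounded continuous real function on $\T\times\C$, and put
\[
I_M=\int\Psi\,d\nu_{F_M},\qquad I=\int_\T\E\,\Psi\big(x,\sigma(x)Z_{r,s}\big)\,dx.
\]
Fubini's theorem and dominated convergence give $\E I_M\to I$ and
$\E I_M^2\to I^2$. Hence $I_M\to I$ in probability.

Weak convergence of probability measures on $\T\times\C$ can be tested on a
countable family of such functions $\Psi$. By a diagonal argument, along a
subsequence the measures $\nu_{F_M}$ converge almost surely to the distribution
of $(x,\sigma(x)Z_{r,s})$. It remains to recall that $\mathcal K$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMprofile}]
Assume (1). For a measurable function $\tau\ge0$ on $\T$, let $\mu_\tau$ be the
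distribution of $(x,\tau(x)\gamma)$, where $x$ is uniform and independent of
$\gamma$.

For fixed $s$, the products $\prod_l\gamma_{il}$, $i\ge1$, are independent,
identically distributed and rotation invariant, and they have variance one. So
$Z_{r,s}\to\gamma$ in distribution as $r\to\infty$. Since $\mathcal K$ is closed,
Proposition~\ref{PROPrandom} yields
\[
\mu_\tau\in\mathcal K\qquad\text{for all }\tau\in\mathcal S.
\]
If $\tau_j\to\sigma$ in measure, then $\mu_{\tau_j}\to\mu_\sigma$ weakly. By
Lemma~\ref{LEMprofiles} we conclude that $\mu_\sigma\in\mathcal K$. The weak
topology is metrizable, so there are idempotents $f_n$, with gaps at least $n$,
such that $h_n=f_n/\|f_n\|_2$ satisfies $\nu_{h_n}\to\mu_\sigma$.

If $\Phi$ is bounded and continuous and $\psi\in C(\T)$, this means that
\[
\int_\T\psi(x)\Phi(h_n(x))\,dx\to\int_\T\psi(x)\,\E\,\Phi(\sigma(x)\gamma)\,dx.
\]
Approximating $\chi_A$ in $L_1$ by continuous functions, we obtain
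\eqref{EQprofile} for bounded $\Phi$.

Let now $\Phi(z)=o(|z|^2)$, and let $\eta>0$. There is $R$ such that
\[
0\le\Phi(z)-\min\{\Phi(z),R\}\le\eta|z|^2,\qquad z\in\C.
\]
Since $\|h_n\|_2=1$ and $\sigma\le1$, replacing $\Phi$ by $\min\{\Phi,R\}$ changes
each side of \eqref{EQprofile} by at most $\eta$. This proves (2).

Conversely, assume (2). The functions $|f_n|$ are even, because the coefficients
of $f_n$ are real. Apply \eqref{EQprofile} with $\Phi(z)=\min\{|z|,1\}$ to the
sets $A$ and $-A$. As $t\mapsto\E\min\{t|\gamma|,1\}$ is strictly increasing, we
find that $\sigma$ is even almost everywhere.

Next, take $\Phi(z)=\min\{|z|^2,R\}$, use \eqref{EQequi}, and let $R\to\infty$.
We obtain $\int_A\sigma^2\,dx\le|A|$ for every arc $A$. Hence $\sigma\le1$ almost
everywhere.
\end{proof}

\section{The case $p\ge2$}\label{SEClarge}

Recall that $q^*(p)$ is defined in \eqref{EQqstar}, and that $2\le q^*(p)\le p$.

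\begin{theorem}\label{THMlargep}
Let $2\le p<\infty$ and $0<q\le p$.
\begin{enumerate}
\item If $q\le q^*(p)$, then for every $0<\delta<1/2$ and every positive definite
polynomial $f$,
\[
\|f\|_{L_q(\T)}\le C(\delta)\|f\|_{L_p(-\delta,\delta)}.
\]
\item If $q>q^*(p)$, then for every nonempty symmetric open set $E$, every
$\varepsilon>0$ and every $N\in\N$, there is a positive definite polynomial
$f\not\equiv0$, with gaps at least $N$, such that
\begin{equation}\label{EQlargep}
\|f\|_{L_p(\T\setminus E)}\le\varepsilon\|f\|_{L_q(E)}.
\end{equation}
Moreover, if $\|g\|_q>\|G\|_p$ for some idempotent $G$ and some $g\prec G$, then
$f$ can be chosen to be an idempotent.
\end{enumerate}
\end{theorem}

Part (1) is the usual argument for \eqref{EQwiener}, cf.\ \cite{Sh}. We include
it to show that the range in part (2) is exact.

\begin{corollary}\label{CORanswer}
Let $0<q\le p<\infty$. Suppose that for every nonempty symmetric open set $E$ and
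every $\varepsilon>0$ there is a positive definite polynomial $f\not\equiv0$
satisfying \eqref{EQBR}. Then $f$ can always be chosen with arbitrarily large
gaps. In particular, the answer to question \textnormal{(A)} is affirmative.
\end{corollary}

\begin{proof}
For $p<2$ use Corollary~\ref{CORsmallp}. For $p\ge2$, apply the assumption to a
set $E$ disjoint from a neighbourhood of the origin. By
Theorem~\ref{THMlargep}(1) we must have $q>q^*(p)$, and so
Theorem~\ref{THMlargep}(2) applies.
\end{proof}

\begin{remark}
(i) Let $p>2$ be different from an even integer. It is shown in \cite{MS} that
there are an idempotent $G$ and a polynomial $g\prec G$ with $\|g\|_p>\|G\|_p$.
Such a pair is also the starting point in \cite{BR1}. By continuity,
\eqref{EQlargep} holds with idempotents for all $q$ sufficiently close to $p$.

(ii) By Theorem~\ref{THMlargep}, question (B), with or without gaps, asks whether
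$q^*(p)=2k$ for $2k<p<2k+2$.

(iii) Unlike Corollary~\ref{CORsmallp}, Theorem~\ref{THMlargep}(2) is proved only
for open sets. We do not know whether it holds for all symmetric sets of positive
measure when $q<p$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{THMlargep}]
For $0<\delta<1/2$, let $\Delta$ be the periodic function equal to
$\max\{1-|x|/\delta,0\}$ on $[-1/2,1/2]$. Its Fourier coefficients are
nonnegative, and their sum is $\Delta(0)=1$.

(1) By H\"older's inequality we may assume that $q=q^*(p)$. For $a\in\T$ we have
\[
\big|\big(f\Delta(\cdot-a)\big)^{\wedge}(n)\big|
=\Big|\sum_k\widehat f(n-k)\widehat\Delta(k)e(-ka)\Big|\le(f\Delta)^{\wedge}(n).
\]
Both Fourier series converge absolutely. Applying \eqref{EQqstar} to their
partial sums, we get
\[
\|f\Delta(\cdot-a)\|_q\le\|f\Delta\|_p\le\|f\|_{L_p(-\delta,\delta)}.
\]
Since $\Delta(x-a)\ge1/2$ for $|x-a|\le\delta/2$, the claim follows by covering
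$\T$ with $O(1/\delta)$ such arcs.

(2) Choose polynomials $g\prec G$ with $\|g\|_q>\|G\|_p$. For $m\in\N$ and
$y\in\T^m$ put
\[
g_m(y)=\prod_{i=1}^mg(y_i),\qquad G_m(y)=\prod_{i=1}^mG(y_i).
\]
Then $|\widehat{g_m}|\le\widehat{G_m}$ on $\Z^m$, and
\begin{equation}\label{EQratio}
\frac{\|g_m\|_q}{\|G_m\|_p}=\Big(\frac{\|g\|_q}{\|G\|_p}\Big)^m\to\infty
\qquad\text{as }m\to\infty.
\end{equation}
Let $\Lambda$ be the spectrum of $G_m$. For $n\in\Lambda$ put
\[
c_n=\widehat{G_m}(n)>0,\qquad\theta_n=\widehat{g_m}(n)/c_n,
\]
so that $|\theta_n|\le1$.

Fix $a\in E\setminus\{0,1/2\}$. Take $\delta$ so small that the three arcs of
radius $\delta$ centred at $0$, $a$ and $-a$ are pairwise disjoint, and the last
two lie in $E$. Define
\[
\beta_n(x)=\Delta(x)+\frac{\theta_n}{2}\Delta(x-a)
+\frac{\overline{\theta_n}}{2}\Delta(x+a),\qquad n\in\Lambda.
\]
We have
\[
\widehat{\beta_n}(k)=\widehat\Delta(k)\big(1+\operatorname{Re}(\theta_ne(-ka))\big)\ge0,
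\qquad\sum_{k\in\Z}\widehat{\beta_n}(k)=\beta_n(0)=1.
\]
So there are independent random integers $\varphi_n$, $n\in\Lambda$, with
$\E\,e(\varphi_nx)=\beta_n(x)$. Consider the random model
\[
F(x,y)=\sum_{n\in\Lambda}c_n\,e(\varphi_nx+n\cdot y).
\]
Its expectation is
\begin{equation}\label{EQmean}
P(x,y)=\Delta(x)G_m(y)+\frac12\Delta(x-a)g_m(y)
+\frac12\Delta(x+a)\overline{g_m(-y)}.
\end{equation}

For fixed $(x,y)$, the difference $R=F-P$ is a sum of independent centred random
variables, the $n$th of which is bounded by $2c_n$. By the
Marcinkiewicz--Zygmund inequality and the assumption $p\ge2$,
\[
\big(\E|R(x,y)|^p\big)^{1/p}\le C_p\Big(\sum_{n\in\Lambda}c_n^2\Big)^{1/2}
=C_p\|G_m\|_2\le C_p\|G_m\|_p,
\]
where $C_p$ depends only on $p$. Integrating over $(x,y)$, we find an outcome for
which
\[
\|R\|_q\le\|R\|_p\le C_p\|G_m\|_p.
\]
We fix this outcome.

For $x\notin E$, only the first term of \eqref{EQmean} can be nonzero. On the arc
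centred at $a$, only the second one can. Since $q>2$, the triangle inequality
gives
\begin{align*}
\|F\|_{L_p((\T\setminus E)\times\T^m)}&\le(1+C_p)\|G_m\|_p,\\
\|F\|_{L_q(E\times\T^m)}&\ge\frac12\|\Delta\|_q\|g_m\|_q-C_p\|G_m\|_p.
\end{align*}
The function $\Delta$ does not depend on $m$. Hence, by \eqref{EQratio}, for
large $m$ we have
\[
\|F\|_{L_p((\T\setminus E)\times\T^m)}<\varepsilon\|F\|_{L_q(E\times\T^m)}.
\]
By Lemma~\ref{LEMtransfer}, for large $L$ the polynomial $f=f_L$ is positive
definite, has gaps at least $N$, and satisfies \eqref{EQlargep}. If $G$ is an
idempotent, then $c_n=1$ for all $n\in\Lambda$, and so $f$ is an idempotent too.
\end{proof}

\section{Power series with gaps tending to infinity}\label{SECseries}

Let $H^s$, $0<s<\infty$, be the Hardy space on the unit disc, whose elements we
identify with their boundary functions. The next result is the gap version of the
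counterexamples with two exponents given in \cite[Section~3]{BR1}.

\begin{corollary}\label{CORseries}
Assume one of the following.
\begin{enumerate}
\item $0<q\le p<2$, and $E$ is a symmetric measurable set with $|E|>0$.
\item $2<p<\infty$, $q^*(p)<q\le p$, and $E$ is a nonempty symmetric open set.
\end{enumerate}
Then there is a function
\[
f(z)=\sum_{k=1}^\infty a_kz^{n_k},\qquad a_k>0,\qquad n_{k+1}-n_k\to\infty,
\]
such that $f\in H^s$ for all $0<s<q$ and $f\in L_p(\T\setminus E)$, but
$f\notin L_q(E)$.
\end{corollary}

\begin{proof}
Choose pairwise disjoint symmetric sets $E_j\subset E$ with
$0<|E_j|\le2^{-j^2}$. In case (2) take them open. By Corollary~\ref{CORsmallp} or
Theorem~\ref{THMlargep}(2), there are positive definite polynomials $f_j$, with
gaps at least $j$, such that
\[
\|f_j\|_{L_q(E_j)}=2^j,\qquad\|f_j\|_{L_p(\T\setminus E_j)}\le2^{-j}.
\]
Multiplying each $f_j$ by an exponential, we may assume that all frequencies are
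positive, and that the spectrum of $f_{j+1}$ starts at least $j$ to the right of
that of $f_j$.

For $0<s<q$, H\"older's inequality gives
\[
\|f_j\|_s^s\le\big(2^j|E_j|^{1/s-1/q}\big)^s+2^{-js}.
\]
Therefore $f=\sum_jf_j$ converges in $H^s$. Taylor coefficients are continuous
functionals on $H^s$, so $f$ has the required form. The series also converges in
$L_p(\T\setminus E)$, since $\T\setminus E\subset\T\setminus E_j$ for every $j$.

Finally, put $\rho=\min\{1,q\}$. We have $E_j\subset\T\setminus E_i$ for $i\ne j$,
and $q\le p$. Hence
\[
\|f\|_{L_q(E)}^\rho\ge\|f_j\|_{L_q(E_j)}^\rho-\sum_{i\ne j}\|f_i\|_{L_q(E_j)}^\rho
\ge2^{j\rho}-\sum_{i\ge1}2^{-i\rho}.
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\end{document}
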